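\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random sums of power sums]{Schur positivity of random sums of power sums and Gaussian persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a uniformly random set of partitions of $n$ containing $(1^n)$. We prove that $\sum_{\lambda\in T}p_\lambda$ is Schur positive with probability $\exp(-(c+o(1))n^{1/4})$, where $c>0$ is an explicit multiple of the persistence exponent of the Gaussian process with covariance $e^{-t^2/2}$. This answers a question of Stanley and disproves Sundaram's conjecture that the probability has a limit strictly between $0$ and $1$.
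\end{abstract}

\maketitle

\section{Introduction}

Every row of the character table of a finite group has a non-negative sum, as Solomon \cite{Solomon} observed. What happens if we delete some of the columns before summing? Here is the table of the symmetric group $\Sy_4$.
\[
\begin{array}{c|rrrrr}
 & (1^4) & (2,1^2) & (2^2) & (3,1) & (4)\\
\hline
\chi^{(4)} & 1 & 1 & 1 & 1 & 1\\
\chi^{(3,1)} & 3 & 1 & -1 & 0 & -1\\
\chi^{(2^2)} & 2 & 0 & 2 & -1 & 0\\
\chi^{(2,1^2)} & 3 & -1 & -1 & 0 & 1\\
\chi^{(1^4)} & 1 & -1 & 1 & 1 & -1
\end{array}
\]
Sixteen sets of columns contain the first one. Only one of them, $\{(1^4),(2,1^2),(4)\}$, produces a negative row sum.

In the language of symmetric functions, a set $T$ of partitions of $n$ determines the multiplicity-free sum of power sums
\[
 \psi_T:=\sum_{\lambda\in T}p_\lambda=\sum_{\nu\vdash n}\Big(\sum_{\lambda\in T}\chi^\nu(\lambda)\Big)s_\nu ,
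\]
and we are asking whether $\psi_T$ is Schur positive. For nonempty $T$ this forces $(1^n)\in T$. Let $f(n)$ be the number of sets $T\ni(1^n)$ for which $\psi_T$ is \emph{not} Schur positive, and let
\[
 P_n:=1-\frac{f(n)}{2^{p(n)-1}}
\]
be the proportion for which it is. Here $p(n)$ is the number of partitions of $n$. Thus $f(4)=1$ and $P_4=15/16$.

Stanley computed $f(n)$ for $n\le 7$, and the problem of determining its behavior is taken up by Sundaram in \cite[Sec. 4]{Sundaram positivity}. In response to a question of Stanley, she conjectured that $f(n)/2^{p(n)-1}$ has a limit strictly between $0$ and $1$. Any one coefficient of $\psi_T$ is negative for at most half of the sets $T$, since it is symmetrically distributed about a non-negative mean. Nevertheless we show that the limit is $1$, and we find the rate.

The rate involves a constant from probability theory. Let $Z$ be the smooth centered stationary Gaussian process on $\RR$ with $\EE\, Z(t)Z(t')=e^{-(t-t')^2/2}$. Its \emph{persistence exponent} is
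\[
 b:=-\lim_{R\to\infty}\frac1R\log\PP\big(Z>0\text{ on }[0,R]\big).
\]
The limit exists and $0<b<\infty$ (see Section \ref{sec process}).

\begin{thm}\label{thm intro}
Almost no multiplicity-free sum of power sums is Schur positive. More precisely, as $n\to\infty$,
\[
 P_n=\exp\big(-(bL+o(1))\,n^{1/4}\big),
\]
where
\[
 L:=\Big(\frac{\pi}{8\sqrt6}\Big)^{1/2}\int_0^1u^{-3/4}\sqrt{\frac{1+u}{1-u}}\,du\approx 2.40 .
\]
\end{thm}

Schur positivity is a system of $p(n)$ inequalities. We show that its cost is determined by a one-parameter family of them. Let $\fix(\lambda)$ and $\sgn(\lambda)$ be the number of fixed points and the sign of a permutation of cycle type $\lambda$, and put
\[
 F_k(T):=\frac{1}{k!}\langle\psi_T,e_{n-k}p_1^k\rangle=\sum_{\lambda\in T}\sgn(\lambda)\binom{\fix(\lambda)}{k}.
\]
Since $e_{n-k}p_1^k$ is Schur positive, $F_k(T)\ge0$ whenever $\psi_T$ is Schur positive.

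\begin{thm}\label{thm intro moments}
Let $k_n\le n$ satisfy $k_n/\sqrt n\to\infty$. The proportion of sets $T\ni(1^n)$ such that $F_k(T)\ge0$ for all $0\le k\le k_n$ is $\exp(-(bL+o(1))n^{1/4})$.
\end{thm}

Two facts lie behind these formulas. First, the even partitions of $n$ outnumber the odd ones by slightly less than $\sqrt{p(n)}$. An Euler product shows that this imbalance stays below the random fluctuation of $F_k(T)$ for all $k=o(n)$. Second, after normalization and a change of time, $k\mapsto F_k(T)$ behaves like the process $Z$ on an interval of length $Ln^{1/4}$.

\subsection{Related work}

Sundaram \cite{Sundaram conjugacy, Sundaram prime} constructed many Schur positive sums $\psi_T$ from variants of the higher Lie modules. Hou \cite{Hou} and Oh \cite{Oh} proved several of her conjectures about such families. In the other direction, \cite[Sec. 4]{Sundaram positivity} gives lower bounds for $f(n)$ by considering individual Schur coefficients. We know of no earlier result on the limit of $P_n$.

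A different conjecture in \cite{Sundaram positivity} asserts that $\psi_T$ is Schur positive when $T$ is an initial segment in reverse lexicographic order. Yang \cite{Yang} proved it for large $n$. That proof separates the shapes with a long row or column from all the others. The former are treated with the Jacobi--Trudi identity, and the latter with Roichman's bound \cite{Roichman} and the asymptotic multiplicativity of characters \cite{VK}. The same division is applied to full row sums in \cite[Sec. 9]{Kronecker}. We use it in Proposition \ref{prop criterion}, and our Lemma \ref{lem first row} is in \cite[Sec. 2]{Yang}. We sum character polynomials by marking parts in an Euler product, a technique used for polynomial factorization statistics by Fulman \cite{Fulman} and Hyde \cite{Hyde}.

Dembo, Poonen, Shao, and Zeitouni \cite{DPSZ} and Dembo and Mukherjee \cite{DM} estimated the probability that a random polynomial keeps a constant sign by comparing it with a stationary Gaussian process. The exponent $b$ arises in this way for Weyl polynomials in the work of Can and Pham \cite{CP}. Section \ref{sec persistence} follows this general strategy. The continuity of persistence exponents in the level and under sampling is studied in much greater generality by Feldheim, Feldheim, and Mukherjee \cite{FFM}. We include short proofs of the cases we need.

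\subsection{Further questions}

Theorems \ref{thm intro} and \ref{thm intro moments} compare two probabilities only on the logarithmic scale.

\begin{question}
Given that $F_k(T)\ge0$ for all $k$, does the conditional probability that $\psi_T$ is Schur positive have a positive limit?
\end{question}

The convergence in Theorem \ref{thm intro} is likely to be slow. For $k$ of order $\sqrt n$, our bound on the mean of $F_k(T)$ is of order $n^{-1/8}$ standard deviations.

\begin{question}
What is the second term in the asymptotic expansion of $\log P_n$?
\end{question}

\section{Persistence and Schur positivity}

Throughout, $n$ is large. The letters $c,C$ denote positive constants which may change from line to line and are absolute unless we say otherwise. We write $x\asymp y$ for $cy\le x\le Cy$. The number of parts of a partition $\nu$ is $\ell(\nu)$, its conjugate is $\nu'$, and $d_\nu$ is the degree of $\chi^\nu$.

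The \emph{level} of $\lambda\vdash n$ is $n-\fix(\lambda)$. Let $\LL_m$ be the set of partitions of $n$ of level $m$. Deleting the parts equal to $1$ identifies $\LL_m$ with the set of partitions of $m$ with no part $1$. Hence $|\LL_m|=q_m:=p(m)-p(m-1)$. We have $q_0=q_2=1$, $q_1=0$, and $q_m\ge1$ for $m\ge2$. Let $o_m$ be the number of partitions of $m$ into distinct odd parts. Euler's identity gives
\begin{equation}\label{eqn euler}
 \sum_\lambda\sgn(\lambda)z^{|\lambda|}=\prod_{j\ge1}\frac1{1+(-z)^j}=\prod_{j\ge1}(1+z^{2j-1})=\sum_{m\ge0}o_mz^m .
\end{equation}
Put $a:=\pi/\sqrt6$. The formulas of Hardy and Ramanujan \cite{HR} for $p(m)$ and of Hagis \cite{Hagis} for $o_m$ give
\begin{equation}\label{eqn asymp}
 q_m\sim\frac{\pi}{12\sqrt2}\,m^{-3/2}e^{2a\sqrt m},\qquad o_m=O\big(m^{-3/4}e^{a\sqrt m}\big).
\end{equation}
In particular $o_m\le C\sqrt{q_m}$ for $m\ne1$.

For $0\le k\le n$ we define vectors $w_k,v_k\in\RR^{\{0,\dots,n\}}$ by
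\[
 w_k(m):=\sqrt{q_m}\binom{n-m}{k},\qquad \sigma_k:=\|w_k\|,\qquad v_k:=w_k/\sigma_k,
\]
where the norm is Euclidean. We also need the sums
\[
 N_k:=\sum_{m=0}^nw_k(m),\qquad A_k:=\sum_{m=0}^nq_m\binom{n-m}{k},\qquad D_k:=\sum_{\lambda\vdash n}\sgn(\lambda)\binom{\fix(\lambda)}{k}.
\]

Let $T$ be uniformly random among the sets containing $(1^n)$. Put $\xi_\lambda:=\sgn(\lambda)$ if $\lambda\in T$ and $\xi_\lambda:=-\sgn(\lambda)$ otherwise. Then $\xi_{(1^n)}=1$, and the other $\xi_\lambda$ are independent uniform signs. With $Y_m:=\sum_{\lambda\in\LL_m}\xi_\lambda$ we have
\begin{equation}\label{eqn F}
 2F_k(T)=D_k+\sum_{m=0}^nY_m\binom{n-m}{k}.
\end{equation}

\subsection{Character polynomials}

Let $m_j(\lambda)$ be the number of parts of $\lambda$ equal to $j$. For a partition $\alpha$ put $\binom{\lambda}{\alpha}:=\prod_j\binom{m_j(\lambda)}{m_j(\alpha)}$. Let $\cA(k,j)$ be the set of partitions $\alpha$ with $|\alpha|\le k$ and $\ell(\alpha)=k-j$. Removing the first column of such an $\alpha$ leaves a partition of size at most $j$, so
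\[
 |\cA(k,j)|\le p(0)+\dots+p(j)\le 2^j.
\]

\begin{lem}\label{lem first row}
Let $\mu=(n-k,\tau)$ be a partition of $n$, where $\tau\vdash k$. There are numbers $c_\alpha\in[-1,1]$ such that for all $\lambda\vdash n$,
\[
 \frac{\chi^\mu(\lambda)}{d_\tau}=\binom{\fix(\lambda)}{k}+\sum_{j=1}^k\sum_{\alpha\in\cA(k,j)}c_\alpha\binom{\lambda}{\alpha}.
\]
\end{lem}

\begin{proof}
Expanding the Jacobi--Trudi determinant along its first row gives $s_\mu=\sum_{i\ge0}(-1)^ih_{n-k+i}s_{\tau/(1^i)}$. By the formula for induced characters,
\[
 \chi^\mu(\lambda)=\sum_{i=0}^k(-1)^i\sum_{\alpha\vdash k-i}\chi^{\tau/(1^i)}(\alpha)\binom{\lambda}{\alpha}.
\]
The only $\alpha$ here with $k$ parts is $(1^k)$, and its coefficient is $d_\tau$. Every other coefficient is bounded in absolute value by the number of standard tableaux of shape $\tau/(1^i)$, which is at most $d_\tau$.
\end{proof}

The next lemma bounds sums involving $\binom{\lambda}{\alpha}$ in terms of the number of parts of $\alpha$ alone.

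\begin{lem}\label{lem marking}
Let $\alpha$ be a partition with $\ell(\alpha)\le n$.
\begin{enumerate}
\item For $\theta\in\{1,2\}$ and $0\le M\le n$,
\[
 \sum_{m=0}^M\bigg(\sum_{\lambda\in\LL_m}\binom{\lambda}{\alpha}^{\theta}\bigg)^{1/\theta}\le\sum_{m=0}^Mq_m^{1/\theta}\binom{n-m}{\ell(\alpha)}.
\]
\item We have $\big|\sum_{\lambda\vdash n}\sgn(\lambda)\binom{\lambda}{\alpha}\big|\le D_{\ell(\alpha)}$. Moreover $D_0=o_n$, and $D_k\le CN_{k-1}$ for $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The binomial coefficient $\binom{x}{y}$ counts the $y$-tuples of positive integers with sum at most $x$. Hence, for any partition $\rho=(\rho_1,\dots,\rho_l)$, the number $\binom{\lambda}{\rho}$ counts the tuples $(i_1,\dots,i_l)$ of positive integers such that the multiset of parts of $\lambda$ contains
\begin{equation}\label{eqn multiset}
 (\rho_1^{i_1})\cup\dots\cup(\rho_l^{i_l}).
\end{equation}

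(1) Write $\alpha=\rho\cup(1^j)$, where $\rho$ has $l$ parts and none equals $1$. Exactly $q_{m-i_1\rho_1-\dots-i_l\rho_l}$ elements of $\LL_m$ contain \eqref{eqn multiset}, where $q_m=0$ for $m<0$. Put $Q(z):=\sum_{m\le M}q_m^{1/\theta}z^m$. For $m\le M$, the triangle inequality in $\ell^\theta(\LL_m)$ gives
\[
 \bigg(\sum_{\lambda\in\LL_m}\binom{\lambda}{\rho}^{\theta}\bigg)^{1/\theta}
 \le[z^m]\,Q(z)\prod_{i=1}^l\frac{z^{\rho_i}}{1-z^{\rho_i}}
 \le[z^m]\,Q(z)\Big(\frac{z}{1-z}\Big)^l .
\]
Multiply by $\binom{n-m}{j}=[z^{n-m}]\,z^j/(1-z)^{j+1}$ and sum over $m\le M$. The total is at most $[z^n]\,Q(z)z^{j+l}/(1-z)^{j+l+1}$, which is the required bound.

(2) Apply the same count with $\rho=\alpha$, and put $\epsilon_i:=(-1)^{\alpha_i-1}$. By \eqref{eqn euler},
\[
 \sum_{\lambda\vdash n}\sgn(\lambda)\binom{\lambda}{\alpha}=[z^n]\Big(\sum_mo_mz^m\Big)\prod_{i=1}^{\ell(\alpha)}\frac{\epsilon_iz^{\alpha_i}}{1-\epsilon_iz^{\alpha_i}} .
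\]
The coefficients of each factor in the product are bounded in absolute value by those of $z/(1-z)$. This proves the first claim, and $D_0=o_n$ is \eqref{eqn euler}. For $k\ge1$ we obtain
\[
 D_k=\sum_{m<n}o_m\binom{n-m-1}{k-1}\le\sum_{m\le n}o_m\binom{n-m}{k-1}.
\]
The term $m=1$ is at most the term $m=0$, and $o_m\le C\sqrt{q_m}$ for every other $m$.
\end{proof}

\subsection{The weight vectors}

We now locate the mass of $v_k$. Put
\[
 \delta_k:=\max\big(k/n,\,n^{-1/2}\big),\qquad
 \Delta_k:=\begin{cases}\sqrt{(k+1)n}&k\le\sqrt n,\\ (n/k)^{3/2}&k>\sqrt n.\end{cases}
\]
Note that $\delta_k$ is non-decreasing in $k$ and that $\Delta_k\le2\delta_k^{-3/2}$.

\begin{lem}\label{lem weights}
There is a constant $\eta_0\in(0,1/25)$ such that the following hold for large $n$ and $0\le k\le\eta_0n$.
\begin{enumerate}
\item There is a real number $x_k\asymp\delta_k^{-2}$ with $n-k-x_k\asymp(k+1)/\delta_k$ such that
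\[
 v_k(m)\le C\Delta_k^{-1/2}e^{-c|m-x_k|/\Delta_k}\qquad(0\le m\le n).
\]
\item $\|v_{k+1}-v_k\|\le C\min\big((k+1)^{-1/2},\,\sqrt n\,(k+1)^{-3/2}\big)$.
\item $\sum_{j=1}^k(1+2j)2^jN_{k-j}\le C\delta_k^{1/4}\sigma_k$ and $\sum_{j=1}^k2^jA_{k-j}\le A_k/9$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let
\[
 \varphi(x):=a\sqrt{x+25}-\tfrac34\log(x+25)+\tfrac12\log\tfrac{\pi}{12\sqrt2}.
\]
By \eqref{eqn asymp}, $\sqrt{q_m}\sim e^{\varphi(m)}$, so $\sqrt{q_m}\asymp e^{\varphi(m)}$ for $m\ne1$. For $x\ge0$ we have $\varphi'(x)\asymp(x+1)^{-1/2}$ and $-\varphi''(x)\asymp(x+1)^{-3/2}$. On $[0,n-k]$ put $\Phi_k(x):=\varphi(x)+\log\binom{n-x}{k}$. Then
\begin{equation}\label{eqn derivatives}
 \Phi_k'(x)=\varphi'(x)-\sum_{i=0}^{k-1}\frac1{n-x-i},\qquad
 -\Phi_k''(x)=-\varphi''(x)+\sum_{i=0}^{k-1}\frac1{(n-x-i)^2},
\end{equation}
so $\Phi_k$ is concave.

Let $k\ge1$. For $x\le n-2k$, the two sums in \eqref{eqn derivatives} have orders $k/(n-x)$ and $k/(n-x)^2$. Thus $\Phi_k'(x)$ is positive when $g(x):=k\sqrt{x+1}/(n-x)$ is below a small constant, and negative when $g(x)$ is above a large one. Now $g(0)\le\eta_0$, and $g(n-2k)\asymp\sqrt n$. So if $\eta_0$ is small, $\Phi_k$ attains its maximum at a point $x_k\in(0,n-2k)$ with
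\[
 n-x_k\asymp k\sqrt{x_k+1}.
\]
If $x_k\ge n/2$, this gives $n-x_k\asymp k\sqrt n$ and $k\le C\sqrt n$. If $x_k<n/2$, it gives $x_k+1\asymp(n/k)^2$ and $k\ge c\sqrt n$. In both cases $x_k+1\asymp\delta_k^{-2}$ and $n-x_k\asymp k/\delta_k$. By taking $\eta_0$ small and $n$ large, we ensure that $n-x_k\ge4k$ and that $x_k$ and $\Delta_k$ exceed any given constant.

On the interval $|x-x_k|\le\frac12\min(x_k,n-x_k)$ we have
\[
 -\Phi_k''(x)\asymp\delta_k^3+\delta_k^2/k\asymp\Delta_k^{-2}.
\]
This interval has radius at least $c\Delta_k$. Using concavity outside it, we conclude that
\begin{equation}\label{eqn profile}
\begin{aligned}
 w_k(m)&\le Ce^{\Phi_k(x_k)}e^{-c|m-x_k|/\Delta_k}&&\text{for all }m,\\
 w_k(m)&\ge ce^{\Phi_k(x_k)}&&\text{for }|m-x_k|\le c\Delta_k.
\end{aligned}
\end{equation}
For $k=0$ the bounds \eqref{eqn profile} hold with $x_0:=n-\sqrt n$, because $\varphi'\ge cn^{-1/2}$ on $[0,n]$ and $\varphi'\le Cn^{-1/2}$ on $[n/2,n]$. In all cases $\sigma_k\asymp\Delta_k^{1/2}e^{\Phi_k(x_k)}$, and (1) follows.

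(2) We have
\begin{equation}\label{eqn step}
 w_{k+1}(m)=\frac{n-k-m}{k+1}\,w_k(m).
\end{equation}
So $v_{k+1}=y/\|y\|$, where $y(m):=\big(1-\frac{m-x_k}{n-k-x_k}\big)v_k(m)$. By (1),
\[
 \|v_{k+1}-v_k\|\le2\|y-v_k\|\le\frac{C\Delta_k\delta_k}{k+1},
\]
which is the stated bound.

(3) By \eqref{eqn profile}, $N_k\asymp\Delta_k^{1/2}\sigma_k\le C\delta_k^{-3/4}\sigma_k$, and the terms with $m\le x_k$ contribute at least $cN_k$ to $N_k$. Then \eqref{eqn step} gives $N_{k+1}\ge cN_k/\delta_k$. Hence $N_{i-1}\le C\delta_kN_i$ for $1\le i\le k$. The same argument with $2\varphi$ in place of $\varphi$ gives $A_{i-1}\le C\delta_kA_i$. Decrease $\eta_0$ so that $C\delta_k\le1/20$ in both inequalities, and sum over $j$.
\end{proof}

The main contribution to Theorem \ref{thm intro} comes from $k$ of order $\sqrt n$. For $k\ge1$ let $u_k\in(0,1)$ be the solution of $a(1-u)/(2\sqrt u)=k/\sqrt n$. Define
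\[
 H(u):=\frac{a(1+u)}{4u^{3/2}(1-u)},\qquad t_k:=n^{1/4}\int_{u_k}^1\sqrt{H(u)/2}\,du .
\]
Note that $L=\int_0^1\sqrt{H(u)/2}\,du$. For fixed $0<\eps<1$, let $I_\eps$ be the set of integers in $[\eps\sqrt n,\sqrt n/\eps]$. In estimates over $I_\eps$, constants may depend on $\eps$. For $k\in I_\eps$ the numbers $u_k$ stay in a compact subset of $(0,1)$, and $t_{k+1}-t_k\asymp n^{-1/4}$. These $t_k$ span an interval of length $(L_\eps+o(1))n^{1/4}$, where $L_\eps$ increases to $L$ as $\eps\to0$.

\begin{lem}\label{lem bulk}
Uniformly for $j,k\in I_\eps$, we have $\max_mv_k(m)\le Cn^{-3/8}$, $\|v_j-v_k\|\le C|t_j-t_k|$, and
\[
 \langle v_j,v_k\rangle=e^{-(t_j-t_k)^2/2}+o(1),\qquad 0\le\langle v_j,v_k\rangle\le Ce^{-c|t_j-t_k|}.
\]
\end{lem}

\begin{proof}
Here $\Delta_k\asymp n^{3/4}$, so the first two claims follow from Lemma \ref{lem weights}. By \eqref{eqn derivatives} and the choice of $u_k$, we have $\Phi_k'(nu_k)=O(1/n)$. For $|x-nu_k|\le n^{0.9}$,
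\[
 -n^{3/2}\Phi_k''(x)=\frac{a}{4u_k^{3/2}}+\frac{a}{2\sqrt{u_k}(1-u_k)}+o(1)=H(u_k)+o(1).
\]
Therefore $x_k=nu_k+O(\sqrt n)$, and $|x_j-x_k|/n^{3/4}\ge c|t_j-t_k|-o(1)$. The exponential bound now follows from Lemma \ref{lem weights}(1).

It remains to prove the asymptotic formula when $|t_j-t_k|$ is bounded. For bounded $y=(m-x_k)/n^{3/4}$, Taylor's theorem gives
\[
 w_k(m)=(1+o(1))\,e^{\Phi_k(x_k)}e^{-H(u_k)y^2/2}.
\]
The tails are dominated by \eqref{eqn profile}, so we may replace sums by Gaussian integrals. This yields
\[
 \langle v_j,v_k\rangle=\exp\Big(-\frac{H(u_k)(x_j-x_k)^2}{4n^{3/2}}\Big)+o(1)=e^{-(t_j-t_k)^2/2}+o(1).\qedhere
\]
\end{proof}

\subsection{The limiting process}\label{sec process}

The covariance of $Z$ is positive. Hence Slepian's inequality \cite{Slepian} gives, for compact sets $U,V\subseteq\RR$ and $r\in\RR$,
\begin{equation}\label{eqn slepian}
 \PP(Z>r\text{ on }U\cup V)\ge\PP(Z>r\text{ on }U)\,\PP(Z>r\text{ on }V).
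\end{equation}
By continuity of the paths, these probabilities are positive for short intervals. Fekete's lemma shows that
\[
 b(r):=-\lim_{R\to\infty}\frac1R\log\PP\big(Z>r\text{ on }[0,R]\big)
\]
exists and is finite. Thus $b=b(0)$.

We also use the following comparison. Let $G,G'$ be centered Gaussian vectors in $\RR^d$ with positive definite covariance matrices $\Sigma,\Sigma'$. Suppose that $(1-\gamma)\Sigma'\le\Sigma\le(1+\gamma)\Sigma'$ as quadratic forms, where $0\le\gamma<1$. Comparing densities gives, for every Borel set $U$,
\begin{equation}\label{eqn density}
 \PP(G\in U)\le\Big(\frac{1+\gamma}{1-\gamma}\Big)^{d/2}\,\PP\big(\sqrt{1+\gamma}\,G'\in U\big).
\end{equation}

\begin{lem}\label{lem process}
\leavevmode
\begin{enumerate}
\item The function $b(r)$ is continuous, and $b>0$.
\item For all $r,\gamma>0$ there is an integer $J\ge1$ such that, for all large integers $R$,
\[
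 \PP\big(Z(i/J)\ge-r\text{ for }0\le i\le JR\big)\le e^{-(b(-2r)-\gamma)R}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Gaussian measures are log-concave \cite{Borell}. So $b(r)$ is a finite convex function on $\RR$, and hence continuous. The covariance matrix of $(Z(3i))_{1\le i\le d}$ has off-diagonal row sums less than $0.03$. By \eqref{eqn density} with $\Sigma'$ the identity, these $d$ values are all positive with probability at most $(1.03/0.97)^{d/2}2^{-d}$. Thus $b>0$.

(2) The covariance operator of $Z'$ on $L^2[0,R]$ is convolution with $(1-t^2)e^{-t^2/2}$. Its eigenvalues $\omega_i\ge0$ have sum $R$. Each is at most the $L^1$ norm of this kernel, which is less than $3$. Hence
\[
 \EE\exp\Big(\frac1{12}\int_0^RZ'(t)^2\,dt\Big)=\prod_i(1-\omega_i/6)^{-1/2}\le e^{R/6}.
\]
Put $\Lambda:=2+12\,b(-2r)$. By Markov's inequality, $\int_0^R(Z')^2>\Lambda R$ with probability at most $e^{-b(-2r)R}$.

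Suppose that $\int_0^R(Z')^2\le\Lambda R$ and that $Z(i/J)\ge-r$ for $0\le i\le JR$. Call an interval $[j,j+1]\subseteq[0,R]$, with $j$ an integer, \emph{bad} if $Z\le-2r$ somewhere on it. By the Cauchy--Schwarz inequality, a bad interval contributes at least $r^2J$ to the integral. So there are at most $\zeta R$ bad intervals, where $\zeta:=\Lambda/(r^2J)$.

For $\zeta<1$ there are at most $(e/\zeta)^{\zeta R}$ possible sets of bad intervals. Let $\kappa:=\PP(Z>-2r\text{ on }[0,1])$. For each such set, \eqref{eqn slepian} shows that $Z>-2r$ on the remaining intervals with probability at most $\kappa^{-\zeta R}\,\PP(Z>-2r\text{ on }[0,R])$. The probability in (2) is therefore at most
\[
 \big(1+(e/(\zeta\kappa))^{\zeta R}\big)\,e^{-(b(-2r)+o(1))R}.
\]
Now take $J$ so large that $\zeta\log(e/(\zeta\kappa))<\gamma$.
\end{proof}

\subsection{Persistence of weighted sums}\label{sec persistence}

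Given independent random variables $X_0,X_1,\dots$, put
\[
 W_k:=\sum_{m=0}^nv_k(m)X_m.
\]

\begin{prop}\label{prop upper}
Let $X_0=1$, $X_1=0$, and $X_m=Y_m/\sqrt{q_m}$ for $m\ge2$. Fix $\eps\in(0,1)$, and let $r_n\to0$. Then
\[
 \PP(W_k\ge-r_n\text{ for all }k\in I_\eps)\le\exp\big(-(bL_\eps+o(1))n^{1/4}\big).
\]
\end{prop}

\begin{proof}
We first couple each $X_m$ with a standard normal variable $G_m$, independently for different $m$. Choose $c_\eps>0$ with $x_k\ge2c_\eps n$ for all $k\in I_\eps$.

Suppose $c_\eps n\le m\le n$. By the Berry--Esseen theorem, the distribution functions of $X_m$ and $G_m$ differ by at most $Cq_m^{-1/2}\le e^{-c\sqrt n}$. Divide $[-n,n)$ into $2n^2$ intervals of length $1/n$. Couple $X_m$ and $G_m$ so as to maximize the probability that they lie in the same interval. Then $|X_m-G_m|\le1/n$ outside an event of probability $O(n^2e^{-c\sqrt n})$.

Suppose $m<c_\eps n$, and use any coupling. By Hoeffding's inequality, $|X_m-G_m|\le2n$ outside an event of probability $4e^{-n^2/2}$. For these $m$, Lemma \ref{lem weights}(1) gives $v_k(m)\le Ce^{-cn^{1/4}}$.

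Put $W_k':=\sum_mv_k(m)G_m$. Since $\sum_mv_k(m)\le\sqrt{n+1}$, we conclude that $\max_{k\in I_\eps}|W_k-W_k'|=o(1)$ outside an event of probability $e^{-c\sqrt n}$.

Now fix $r,\gamma>0$, and take $J$ from Lemma \ref{lem process}(2). Choose an integer $R\sim L_\eps n^{1/4}$ and indices $k(0),\dots,k(JR)\in I_\eps$ with
\[
 t_{k(i)}=t_{k(0)}+i/J+O(n^{-1/4}).
\]
Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $(W'_{k(i)})_i$ and $(Z(i/J))_i$. By Lemma \ref{lem bulk}, the $(i,j)$ entry of $\Sigma-\Sigma'$ is uniformly $o(1)$ and is bounded in absolute value by $Ce^{-c|i-j|/J}$. So the operator norm of $\Sigma-\Sigma'$ tends to $0$.

The eigenvalues of the Toeplitz matrix $\Sigma'$ are at least the minimum over $x$ of $\sum_{j\in\mathbb Z}e^{-j^2/(2J^2)}\cos jx$. This minimum is independent of $n$, and it is positive by Poisson summation. Hence \eqref{eqn density} applies with a parameter tending to $0$. The probability in the statement is therefore at most
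\[
 e^{o(R)}\,\PP\big(Z(i/J)\ge-r\text{ for }0\le i\le JR\big)+e^{-c\sqrt n}\le e^{-(b(-2r)-\gamma+o(1))R}.
\]
Let $r,\gamma\to0$ and use Lemma \ref{lem process}(1).
\end{proof}

For the lower bound we allow more general variables, because we will need to condition the $Y_m$.

\begin{prop}\label{prop lower}
Let $X_0,X_1,\dots$ be independent symmetric random variables with $\EE X_m^2\ge1/4$, $\EE X_m^4\le6$, and $\EE X_m^2\to1$ as $m\to\infty$. For fixed $0<r<1/8$,
\[
 \PP(W_k>r\text{ for all }0\le k\le\eta_0n)\ge\exp\big(-(b(r)L+o(1))n^{1/4}\big).
\]
\end{prop}

\begin{proof}
Each $W_k$ is a non-decreasing function of the independent variables $X_m$. We divide the range of $k$ into blocks. By Harris's inequality \cite{Harris}, the probability in question is at least the product over the blocks of the probability that $W_k>r$ throughout the block. Fix $\eps\in(0,1)$ and $R>0$.

\emph{Indices outside $I_\eps$.} We have $\EE W_k^2\ge1/4$ and $\EE W_k^4\le18$. By symmetry and the Paley--Zygmund inequality, $\PP(W_k>1/4)\ge c_0$ for an absolute constant $c_0>0$. Also
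\[
 \EE|W_{k+1}-W_k|\le2\|v_{k+1}-v_k\|.
\]
Define the length of a block of consecutive indices to be the sum of $\|v_{k+1}-v_k\|$ over its consecutive pairs. If the length is at most $c_0/32$, then by Markov's inequality the total variation of $W$ on the block exceeds $1/8$ with probability at most $c_0/2$. So $W_k>r$ throughout such a block with probability at least $c_0/2$.

By Lemma \ref{lem weights}(2), the two ranges $k<\eps\sqrt n$ and $\sqrt n/\eps<k\le\eta_0n$ have total length at most $C\sqrt\eps\,n^{1/4}$, with $C$ absolute. Cut each range greedily into maximal blocks of length at most $c_0/32$, allowing blocks with one element. There are at most $2+C\sqrt\eps\,n^{1/4}$ blocks. For large $n$ their joint contribution is at least $\exp(-C\sqrt\eps\,n^{1/4})$, again with $C$ absolute.

\emph{Indices in $I_\eps$.} Cover the interval spanned by the $t_k$, $k\in I_\eps$, by at most $Ln^{1/4}/R+1$ consecutive intervals of length $R$. Interpolate $t_k\mapsto W_k$ linearly for $k\in I_{\eps/2}$. Restrict this function to any one of the intervals and translate it to $[0,R]$. We claim that the result converges in law to $Z$ in $C[0,R]$, however the interval is chosen for each $n$.

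Indeed, by Lemma \ref{lem bulk} and the hypothesis $\EE X_m^2\to1$, the covariances converge to those of $Z$. Since $\max_mv_k(m)\to0$, Lyapunov's central limit theorem gives convergence of the finite-dimensional distributions. Tightness follows from $\EE(W_j-W_k)^2\le C(t_j-t_k)^2$ by Kolmogorov's criterion.

The functions exceeding $r$ form an open subset of $C[0,R]$. So each of these blocks contributes at least $\PP(Z>r\text{ on }[0,R])-o(1)$, uniformly.

Combining the two kinds of blocks gives
\[
 \liminf_{n\to\infty}\frac{\log\PP(W_k>r\text{ for }0\le k\le\eta_0n)}{n^{1/4}}\ge\frac LR\log\PP\big(Z>r\text{ on }[0,R]\big)-C\sqrt\eps .
\]
Let $R\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{A criterion for Schur positivity}

We now pass from the weighted sums to all $p(n)$ Schur coefficients. We use the following estimate.

\begin{thm}[Roichman \cite{Roichman}]\label{thm roichman}
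There are constants $\beta,\theta_0\in(0,1)$ such that for $n>4$, $\nu\vdash n$, and $\lambda\in\LL_m$,
\[
 |\chi^\nu(\lambda)|\le d_\nu\max\big(\nu_1/n,\ \nu_1'/n,\ \theta_0\big)^{\beta m}.
\]
\end{thm}

For $m\ge2$ let $B_m$ be the event that
\begin{equation}\label{eqn balanced}
 \Big|\sum_{\lambda\in\LL_m}\sgn(\lambda)\xi_\lambda\Big|\le\frac{q_m}{2}
\end{equation}
and that, for every partition $\rho$ with no part $1$, including the empty partition,
\begin{equation}\label{eqn good}
 \bigg|\sum_{\lambda\in\LL_m}\xi_\lambda\binom{\lambda}{\rho}\bigg|\le(1+|\rho|)(\log m)\bigg(\sum_{\lambda\in\LL_m}\binom{\lambda}{\rho}^2\bigg)^{1/2}.
\end{equation}
This event involves only the signs at level $m$, and it is invariant under negating all of them. Once parts equal to $1$ are deleted, it does not depend on $n$. Hoeffding's inequality gives
\[
 1-\PP(B_m)\le2e^{-q_m/8}+2\sum_{i\ge0}p(i)\,e^{-(1+i)^2(\log m)^2/2},
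\]
which is summable over $m$. Fix $M_0\ge2$ with $\sum_{m>M_0}(1-\PP(B_m))\le1/100$.

For $M\ge M_0$, let $E_M$ be the event that $\xi_\lambda=1$ for all $\lambda$ of level at most $M$ and that $B_m$ holds for all $M<m\le n$. The first condition says that, up to level $M$, the set $T$ consists exactly of the even classes. We have
\begin{equation}\label{eqn EM}
 \PP(E_M)\ge2^{-p(M)}.
\end{equation}
Put $A_k^M:=\sum_{m\le M}q_m\binom{n-m}{k}$.

\begin{prop}\label{prop criterion}
For every $r>0$ there is an $M\ge M_0$ such that the following holds for all large $n$. If $E_M$ occurs and
\begin{equation}\label{eqn hypothesis}
 \frac12A_k^M+\sum_{m>M}Y_m\binom{n-m}{k}>r\sigma_k\qquad\text{for all }0\le k\le\eta_0n,
\end{equation}
then $\psi_T$ is Schur positive.
\end{prop}

\begin{proof}
We show that $\sum_{\lambda\in T}\chi^\nu(\lambda)>0$ for every $\nu\vdash n$. We will choose $0<\eta\le\min(\eta_0,1-\theta_0)$ in terms of $r$ alone, and then $M$ in terms of $\eta$.

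\emph{Case 1: $\nu_1'\ge(1-\eta)n$.} Write $\nu'=\mu=(n-k,\tau)$ with $k\le\eta n$, and put $\delta:=\delta_k$. For large $n$ we have $\delta\le\eta$. Full row sums are non-negative \cite{Solomon}, so
\begin{equation}\label{eqn column}
 2\sum_{\lambda\in T}\chi^\nu(\lambda)=\sum_{\lambda\vdash n}\chi^\nu(\lambda)+\sum_{\lambda\vdash n}\xi_\lambda\chi^\mu(\lambda)\ge\sum_{\lambda\vdash n}\xi_\lambda\chi^\mu(\lambda).
\end{equation}
We divide the last sum by $d_\tau$ and split it into three ranges of levels.

For $1\le i\le k$ and large $n$,
\[
 A_{i-1}^M\le\frac{i}{n-M-i+1}A_i^M\le\frac{A_i^M}{20}.
\]
By Lemma \ref{lem first row} and Lemma \ref{lem marking}(1) with $\theta=1$, the levels $m\le M$ therefore contribute at least $A_k^M-\sum_{j=1}^k2^jA_{k-j}^M\ge\frac12A_k^M$.

On the higher levels we replace $\chi^\mu(\lambda)/d_\tau$ by $\binom{n-m}{k}$, which produces the sum in \eqref{eqn hypothesis}. It remains to bound the error.

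First consider the levels $M<m\le\delta^{-3}$. Let $\alpha\in\cA(k,j)$, and let $\rho$ consist of the parts of $\alpha$ greater than $1$. Then $|\rho|\le2(|\alpha|-\ell(\alpha))\le2j$. On $\LL_m$ the function $\binom{\lambda}{\alpha}$ is a constant multiple of $\binom{\lambda}{\rho}$. So \eqref{eqn good} and Lemma \ref{lem marking}(1), with $\theta=2$ and all levels included, give
\[
 \sum_{M<m\le\min(n,\delta^{-3})}\bigg|\sum_{\lambda\in\LL_m}\xi_\lambda\binom{\lambda}{\alpha}\bigg|\le3\log(1/\delta)\,(1+2j)\,N_{k-j}.
\]
By Lemmas \ref{lem first row} and \ref{lem weights}(3), the error from these levels is at most
\begin{equation}\label{eqn error one}
 C\delta^{1/4}\log(1/\delta)\,\sigma_k .
\end{equation}

Levels $m>\delta^{-3}$ exist only if $k>\sqrt n$, in which case $\delta=k/n$. We have $d_\mu\le d_\tau\binom nk$ and $\binom nk=w_k(0)\le\sigma_k$. For $\lambda\in\LL_m$, Theorem \ref{thm roichman} gives $|\chi^\mu(\lambda)|/d_\tau\le\sigma_ke^{-\beta\delta m}$. Also $\binom{n-m}{k}\le\binom nk(1-m/n)^k\le\sigma_ke^{-\delta m}$. Since $\delta m\ge m^{2/3}$, the error from these levels is at most
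\begin{equation}\label{eqn error two}
 2\sigma_k\sum_{m>\delta^{-3}}q_me^{-\beta m^{2/3}}.
\end{equation}
This is the tail of a convergent series, by \eqref{eqn asymp}.

Neither \eqref{eqn error one} nor \eqref{eqn error two} involves $M$. Choose $\eta$ so small that their sum is at most $r\sigma_k$ whenever $\delta\le\eta$. Then \eqref{eqn hypothesis} shows that \eqref{eqn column} is positive.

\emph{Case 2: $\nu_1\ge(1-\eta)n$.} Write $\nu=(n-k,\tau)$. By Lemmas \ref{lem first row}, \ref{lem marking}(1), and \ref{lem weights}(3),
\begin{equation}\label{eqn row}
 \frac1{d_\tau}\sum_{\lambda\in T}\chi^\nu(\lambda)\ge\sum_{m=0}^n|T\cap\LL_m|\binom{n-m}{k}-\frac{A_k}{9}.
\end{equation}
For $m>M$ we have $|T\cap\LL_m|\ge q_m/4$ by \eqref{eqn balanced}. For $3\le m\le M$, equation \eqref{eqn euler} gives
\[
 |T\cap\LL_m|=\tfrac12(q_m+o_m-o_{m-1})\ge\tfrac12q_m.
\]
Here $o_{m-1}\le o_m$ by the following injection: adjoin a part $1$ if there is none, and otherwise delete the part $1$ and add $2$ to the largest part. Finally, the levels $m\le2$ contribute $\binom nk$ to the sum in \eqref{eqn row} and at most $2\binom nk$ to $A_k$. So the right side of \eqref{eqn row} is at least $A_k/4-A_k/9>0$.

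\emph{Case 3: $\nu_1,\nu_1'<(1-\eta)n$.} Put $\vartheta:=(1-\eta)^\beta<1$. By Theorem \ref{thm roichman}, $|\chi^\nu(\lambda)|\le d_\nu\vartheta^m$ on $\LL_m$. Let $y_j:=\chi^\nu(j,1^{n-j})/d_\nu$ for $2\le j\le M$, and let $y_j:=0$ for $j>M$. Then $|y_j|\le\vartheta^j$. For a partition $\rho$ with no part $1$, write $y_\rho:=\prod_iy_{\rho_i}$.

Suppose $|\rho|\le M$. By Schur's lemma, $y_\rho$ is the expected value of $\chi^\nu/d_\nu$ on a product of independent uniform cycles of lengths $\rho_1,\rho_2,\dots$. These cycles are disjoint with probability $1-O_M(1/n)$. Therefore
\[
 \chi^\nu(\rho,1^{n-|\rho|})/d_\nu=y_\rho+O_M(1/n),
\]
uniformly in $\nu$. Summing over all even $\rho$ with no part $1$ gives
\[
 \sum_{\sgn(\rho)=1}y_\rho=\frac12\prod_{j\ge2}\frac1{1-y_j}+\frac12\prod_{j\ge2}\frac1{1+(-1)^jy_j}\ge\prod_{j\ge2}\frac1{1+\vartheta^j}>0 .
\]
Up to level $M$ the set $T$ consists of the even classes, so
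\[
 \frac1{d_\nu}\sum_{\lambda\in T}\chi^\nu(\lambda)\ge\prod_{j\ge2}\frac1{1+\vartheta^j}-2\sum_{m>M}q_m\vartheta^m-O_M(1/n).
\]
This is positive once $M$ is large in terms of $\eta$ and $n$ is large.
\end{proof}

\subsection{The proportion of Schur positive sums}

\begin{proof}[Proof of Theorems \ref{thm intro} and \ref{thm intro moments}]
Let $P_n^*$ be the proportion in Theorem \ref{thm intro moments}. Since $P_n\le P_n^*$, it is enough to bound $P_n^*$ from above and $P_n$ from below.

Fix $\eps\in(0,1)$. For large $n$ we have $I_\eps\subseteq[1,k_n]$. By Lemmas \ref{lem marking}(2) and \ref{lem weights}(3),
\[
 D_k\le CN_{k-1}\le C\delta_k^{1/4}\sigma_k\le Cn^{-1/8}\sigma_k\qquad(k\in I_\eps).
\]
Let $W_k$ be as in Proposition \ref{prop upper}. Equation \eqref{eqn F} reads $2F_k(T)=D_k+\sigma_kW_k$. So $F_k(T)\ge0$ implies $W_k\ge-Cn^{-1/8}$. Applying Proposition \ref{prop upper} and letting $\eps\to0$ gives
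\[
 \limsup_{n\to\infty}n^{-1/4}\log P_n^*\le-bL .
\]

Now fix $0<r<1/8$, take $M$ from Proposition \ref{prop criterion}, and condition on $E_M$. The variables $X_m:=Y_m/\sqrt{q_m}$ with $m>M$ remain independent and symmetric, and their laws do not depend on $n$. Before conditioning they have second moment $1$ and fourth moment at most $3$. After conditioning, $\EE X_m^4\le3/\PP(B_m)\le6$, and the Cauchy--Schwarz inequality gives
\[
 1-\sqrt{3(1-\PP(B_m))}\le\EE X_m^2\le1/\PP(B_m).
\]
For $m\le M$ let $X_m$ be new independent variables, uniform on $\{\pm1/2\}$. The sequence $(X_m)$ satisfies the hypotheses of Proposition \ref{prop lower}.

Since $\sqrt{q_m}\le q_m$, the left side of \eqref{eqn hypothesis} is at least $\sigma_kW_k$. Hence, if $W_k>r$ for all $k\le\eta_0n$, then $\psi_T$ is Schur positive by Proposition \ref{prop criterion}. By \eqref{eqn EM} and Proposition \ref{prop lower},
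\[
 P_n\ge2^{-p(M)}\exp\big(-(b(r)L+o(1))n^{1/4}\big).
\]
The number $M$ does not depend on $n$. Letting $n\to\infty$ and then $r\to0$ gives $\liminf n^{-1/4}\log P_n\ge-bL$, by Lemma \ref{lem process}(1).
\end{proof}

\section{Examples}

The first obstructions to Schur positivity can be computed exactly in the limit. For fixed $d\ge0$, let $P_{n,d}$ be the probability that the coefficient of $s_\nu$ in $\psi_T$ is non-negative for every $\nu$ with at most $d$ cells outside its first column.

\begin{prop}\label{prop fixed}
Let $(G_0,\dots,G_d)$ be a centered Gaussian vector with
\[
 \EE\,G_jG_k=\frac{(j+k)!}{\sqrt{(2j)!\,(2k)!}}.
\]
Then $P_{n,d}\to\PP(G_0,\dots,G_d\ge0)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $\nu'=(n-k,\tau)$ with $k\le d$, and let $W_k$ be as in Proposition \ref{prop upper}. Expand both sums in the equality in \eqref{eqn column} by Lemma \ref{lem first row}. By Lemma \ref{lem marking}(2), Lemma \ref{lem weights}(3), and the estimate $o_n=o(\sqrt{p(n)})$, the full row sum is $o(\sigma_k)$. By Lemma \ref{lem marking}(1) with $\theta=2$, the lower terms of the random sum have expected absolute value at most $d_\tau\sum_j2^jN_{k-j}=o(\sigma_k)$. Hence
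\[
 \frac{2}{d_\tau\sigma_k}\sum_{\lambda\in T}\chi^\nu(\lambda)-W_k\to0\quad\text{in probability}.
\]

For bounded $y=ai/\sqrt n$, \eqref{eqn asymp} gives $q_{n-i}\sim q_ne^{-y}$. So $w_k(n-i)$ is proportional to $y^ke^{-y/2}+o(1)$, and Lemma \ref{lem weights}(1) controls the tails. Since $\int_0^\infty y^{j+k}e^{-y}\,dy=(j+k)!$, we get $\langle v_j,v_k\rangle\to\EE\,G_jG_k$. Moreover $\max_mv_k(m)\to0$. By the central limit theorem, $(W_0,\dots,W_d)$ converges in law to $(G_0,\dots,G_d)$.
\end{proof}

\subsection{Sign representation}

For $d=0$ we find $P_{n,0}\to1/2$. The sign character caused the only failure for $\Sy_4$. In the limit it excludes half of all sets $T$, the most that any one character can exclude.

\subsection{Twisted standard representation}

For $d=1$ we add the shape $(2,1^{n-2})$. The correlation of $G_0$ and $G_1$ is $1/\sqrt2$, so
\[
 \lim_{n\to\infty}P_{n,1}=\frac14+\frac1{2\pi}\arcsin\frac1{\sqrt2}=\frac38 .
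\]
These two characters already show that $f(n)>2^{p(n)-2}$ for large $n$.

\subsection{Two cells outside the first column}

For $d=2$ we add $(3,1^{n-3})$ and $(2,2,1^{n-4})$. Their normalized coefficients have the same limit $G_2$, whose correlations with $G_0$ and $G_1$ are $1/\sqrt6$ and $\sqrt3/2$. The formula for trivariate orthant probabilities gives
\[
 \lim_{n\to\infty}P_{n,2}=\frac18+\frac1{4\pi}\Big(\frac\pi4+\frac\pi3+\arcsin\frac1{\sqrt6}\Big)\approx0.304 .
\]
The correlation of $G_k$ and $G_{k+1}$ is $\sqrt{(2k+1)/(2k+2)}$, which tends to $1$. Each new family of shapes thus adds little to the previous ones. This helps explain why the decay in Theorem \ref{thm intro} is hard to detect in small character tables.

\end{document}
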